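\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\eps}{\varepsilon}

\title{Degree Thresholds for Induced Matchings in Random Graphs:\\ From Sparse to Dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhawan, K{\i}z{\i}lda\u{g}, Maitra, Mao and Wee proved that low-degree polynomials are half-optimal for induced matchings in sparse random graphs. Their barrier applies to polynomials whose failure probability is very small. We study the degree needed in $G(n,p)$ throughout the range $C/n\le p\le1-\kappa$. Write $d=np$, and let $L=\log_{1/(1-p)}d$ be the asymptotic size of the optimum.

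Above one half, the degree needed is $\Theta(L\log d)$. The lower bound holds for every constant success probability and allows arbitrary post-processing. Below one half, put $\Delta=\min\{d,L\log d\}$. Degree $O(\Delta^3)$ suffices, while reaching any fixed fraction of the optimum requires degree $\Omega(\log^2d)$ and degree $\Delta^{\Omega(1/\log\log\Delta)}$.

For constant $p$ the answer is therefore $\Theta(\log^2n)$ on both sides of one half, so half-optimality fails for low-degree polynomials on dense graphs. The same proof shows that normalized polynomials of degree $o(\log^2n)$ cannot find an independent set of size $\eps\log_2n$ in $G(n,1/2)$, for any $\eps>0$. This proves a conjecture from a 2024 AIM workshop.
\end{abstract}

\section{Introduction}

The greedy algorithm finds an independent set of half the maximum size in a random graph~\cite{GM75}, and Karp~\cite{Kar76} asked whether an efficient algorithm can do better. Much of the evidence that it cannot comes from restricted models of computation. On sparse random graphs, both local algorithms~\cite{GS17,RV17} and low-degree polynomials~\cite{GJW20,Wei20} stop at exactly one half.

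Dhawan, K{\i}z{\i}lda\u{g}, Maitra, Mao and Wee~\cite{DKMMW26} found the same threshold for \emph{induced matchings}, that is, sets of disjoint edges whose endpoints span no further edge. Let $G\sim G(n,p)$ and set
\begin{equation}\label{eq:notation}
d=np,\qquad \Lambda=\log d,\qquad \rho=-\log(1-p),\qquad L=\Lambda/\rho,\qquad \Delta=\min\{d,L\Lambda\}.
\end{equation}
For large $d$, the largest induced matching has about $L$ edges with high probability (whp)~\cite{Cla01,CDKS21}. It is shown in~\cite{DKMMW26} that online algorithms reach $L/2$, and no more, for all $C/n\le p\le1-\kappa$.

The low-degree theorem of~\cite{DKMMW26} is narrower. It treats only constant $d$. Its barrier covers degrees $D=O(n/\log n)$, assumes failure probability at most $n^{-CD}$, and relies on a particular rounding procedure. The intermediate range $1/n\ll p\ll1$ is left open there in both directions. On dense graphs it was not known, even for independent sets, whether low-degree polynomials can match greedy. Wein expected that they can~\cite[Section~1.3]{Wei20}, while a later AIM workshop conjectured the opposite (see~\cite[Section~1]{DKM25}). These issues are parts of a single question:
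\begin{center}
\emph{What degree is needed to find an induced matching with $\alpha L$ edges in $G(n,p)$?}
\end{center}

\subsection{Overview of contributions}

\paragraph{Above one half} Here we answer the question up to a constant factor.

\begin{theorem}[Informal, see Theorems~\ref{thm:upper} and~\ref{thm:above}]
Fix $\alpha\in(1/2,1)$. For $C/n\le p\le0.99$, degree $\Theta(L\Lambda)$ is necessary and sufficient for finding an induced matching with $\alpha L$ edges with constant probability.
\end{theorem}

For constant $d$ this replaces the degree $n/\log n$ in~\cite{DKMMW26} by the optimal order $n$, and shows that degree $o(n)$ succeeds with probability $o(1)$.

\paragraph{Below one half} Our main lower bounds hold at sizes that greedy reaches easily.

\begin{theorem}[Informal, see Theorems~\ref{thm:upper} and~\ref{thm:below}]
Fix $\alpha\in(0,1/2)$. For $C/n\le p\le0.99$, the least degree $D$ that finds an induced matching with $\alpha L$ edges with constant probability satisfies
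\[
\max\bigl\{c\Lambda^2,\ \Delta^{c/\log\log\Delta}\bigr\}\le D\le C\min\{d^3,L\Lambda\}.
\]
\end{theorem}

Three consequences follow. For $d\le n^{1/4}$ we have $d^3=o(L\Lambda)$, so the required degree jumps at one half. For $p=n^{-a}$ with $0<a<1$, every fixed fraction of the optimum requires degree $n^{\Omega(1/\log\log n)}$. For constant $p$, the required degree is $\Theta(\log^2n)$ for every $\alpha\in(0,1)$. The lower bound for constant $p$ also applies to independent sets and proves the AIM conjecture (Corollary~\ref{cor:aim}).

\begin{remark}
The bounds below one half match up to a constant factor only when $p$ is bounded away from zero. We expect the degree to be $\Delta^{\Theta(1)}$ in general. We have not been able to remove the factor $\log\log\Delta$ from the exponent.
\end{remark}

\subsection{Proof techniques}

\paragraph{Achievability} A selection rule with small total influence is close to its low-degree part. We apply this to the lexicographically first induced matching of a given size, and to random greedy.

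\paragraph{The barrier above one half} Hide a small random fraction of the vertex pairs. The remaining pairs determine a \emph{pool} of $O(L)$ vertices that contains nearly all of the output. We show that two independent solutions in one pool are \emph{linked}, in a precise sense, with constant probability. A first-moment bound then shows that a chain of linked solutions stays inside one small vertex set for a long time. This is very unlikely once the graph has been resampled.

\paragraph{The barrier $\Lambda^2$} Resample a few pairs at one vertex, and call the vertex heavy or light according to its chance of being output afterwards. Heaviness barely depends on any single edge, so the heavy vertices of a small random sample induce a random-like graph. The light vertices that are output behave like a sparse random subset of a larger set. Neither class contains a large independent set.

\paragraph{The barrier $\Delta^{c/\log\log\Delta}$} Suppose the output can be located when a set $A'$ of pairs is hidden, and also when $A''$ is hidden. Then most of it can be located when $A'\cup A''$ is hidden. Otherwise, varying the two hidden parts independently exhibits too many non-edges. We repeat this doubling until half of all pairs are hidden, at which point no pool can be expected to contain a large independent set.

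\subsection{Prior work}

\paragraph{Low-degree optimization} The framework is due to Gamarnik, Jagannath and Wein~\cite{GJW20}. Wein~\cite{Wei20} obtained the barrier at one half for independent sets. Huang and Sellke~\cite{HS25} strengthened it to success probability $o(1)$, for degree $o(n)$ on sparse graphs and $o(\log^2n)$ on $G(n,1/2)$, under randomized rounding. Section~\ref{sec:above} uses their positive-correlation argument along a reversible chain. The growing vertex set in that section adapts the forbidden structure of~\cite{Wei20}, in the endpoint form of~\cite{DKMMW26}. Huang and Sellke also obtained a matching degree upper bound for spin glasses by truncating a noise-stable function, and Section~\ref{sec:upper} follows that plan. None of these lower bounds applies below one half.

\paragraph{Combinatorial tools} We use the maximality principle of~\cite{DKMMW26} and the stability of random greedy proved by Censor-Hillel, Haramaty and Karnin~\cite{CHK16}. Varma and Yoshida~\cite{VY19} applied the latter to ordinary matchings. Section~\ref{sec:below} uses the Kleitman--Winston counting lemma~\cite{KW82,Sam15} and the convexity argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}. Lemma~\ref{lem:containers} is in the spirit of the graph container method surveyed in~\cite{Sam15}.

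\subsection{Organization}

Section~\ref{sec:results} gives the model and the formal statements. Section~\ref{sec:prelim} collects shared tools. Section~\ref{sec:upper} proves achievability, and Sections~\ref{sec:above} and~\ref{sec:below} prove the barriers above and below one half.

\section{Models and results}\label{sec:results}

Throughout, $\kappa\in(0,1)$ is fixed and $C/n\le p\le1-\kappa$. All statements are for sufficiently large $n$, uniformly in $p$. Unless stated otherwise, $c,C>0$ depend only on $\kappa$ and the parameters declared to be fixed.

A \emph{polynomial of degree $D$} is a vector $f=(f_e)$, indexed by the pairs $e\subseteq[n]$, of polynomials of degree at most $D$ in the edge indicators. We always take $D\ge1$. The coefficients may depend on a random seed independent of $G$.

\begin{definition}\label{def:finder}
Let $k>0$, $\delta\in(0,1]$, $\gamma\ge1$ and $s\in[0,\infty]$. A \emph{witness} for $f$ is an induced matching $M$ of $G$ such that $|M|\ge k$, $f_e(G)\ge1$ for all $e\in M$, and at most $s$ other edges of $G$ have $f_e(G)>1/2$. We call $f$ a \emph{$(k,\delta,\gamma,s)$-finder} if $\E\|f(G)\|^2\le\gamma k$ and a witness exists with probability at least $\delta$.
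\end{definition}

Note that $\delta$ is the success probability. A $(k,\delta,\gamma,\eta)$-optimizer in the sense of~\cite[Definition~2.5]{DKMMW26} is a $(k,1-\delta,\gamma,\eta\binom n2)$-finder. When $s=\infty$ we ask only that $\{e:f_e\ge1\}$ contain a solution. A lower bound in this case allows any procedure for extracting the solution.

\subsection{Low-degree achievability}

\begin{theorem}\label{thm:upper}
Fix $\alpha,\delta,\eta\in(0,1)$. There is an $(\alpha L,\delta,5/\alpha,\eta L)$-finder of degree at most
\begin{enumerate}[(a)]
\item $CL\Lambda$, if $p\le0.99$ or $p$ is a fixed constant;
\item $Cd^{3\zeta}$, if $\alpha<1/2$ and $\zeta\in(2\alpha,1]$ is fixed.
\end{enumerate}
\end{theorem}

These finders can be rounded efficiently. Say that two edges \emph{conflict} if they do not form an induced matching. Start from the edges with $f_e\ge1$, and delete conflicting edges two at a time. Each deleted pair contains an edge outside the witness, so at most $\eta L$ edges of the witness are lost. This rounding differs from that of~\cite{DKMMW26}, which discards every edge involved in a conflict. Our failure probability is an arbitrarily small constant, whereas theirs tends to zero for fixed $d$.

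\subsection{Low-degree barrier above one half}

\begin{theorem}\label{thm:above}
Fix $\eps\in(0,1/2]$ and let $k=(1/2+\eps)L$.
\begin{enumerate}[(a)]
\item For all $\gamma$ and $\delta$, possibly depending on $n$, every $(k,\delta,\gamma,\eps L/8)$-finder has degree at least $c\,\delta^4L\Lambda/\gamma$.
\item If $\gamma$ and $\delta$ are fixed, every $(k,\delta,\gamma,\infty)$-finder has degree at least $cL\Lambda$.
\end{enumerate}
\end{theorem}

For fixed $d$, part (a) bounds the success probability by $O((\gamma D/n)^{1/4})$. It thus contains~\cite[Theorem~2.7]{DKMMW26}.

\subsection{Low-degree barrier below one half}

\begin{theorem}\label{thm:below}
Fix $\alpha\in(0,1)$, $\gamma$ and $\delta$. Every $(\alpha L,\delta,\gamma,\infty)$-finder has degree at least
\[
\max\bigl\{c\Lambda^2,\ \Delta^{c/\log\log\Delta}\bigr\}.
\]
\end{theorem}

The proof works with independent sets, and so it also gives the following.

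\begin{corollary}\label{cor:aim}
Fix $\alpha>0$ and let $G\sim G(n,1/2)$. Let $f=(f_v)_{v\in[n]}$ be a random polynomial of degree $o(\log^2n)$ with $\E\|f(G)\|^2=O(\log n)$. Then $\{v:f_v(G)\ge1\}$ contains an independent set or a clique of size $\alpha\log_2n$ with probability $o(1)$.
\end{corollary}

The AIM conjecture says that degree $o(\log^2n)$ cannot find an independent set of size $0.9\log_2n$. In the model of~\cite{GJW20,Wei20}, it is the case $\alpha=0.9$.

\section{Preliminaries}\label{sec:prelim}

From $p\le\rho\le p/\kappa$ we get
\begin{equation}\label{eq:basic}
\kappa\Lambda\le pL\le\Lambda,\qquad L\ge\kappa\log n,\qquad \frac nL\le\frac d{\kappa\Lambda}.
\end{equation}
In particular $L\to\infty$. For large $d$ we also have $\binom nw\le(d/2)^w$ whenever $w\ge L$.

\subsection{Influence and resampling}

Let $B$ be a set of pairs. We write $G^B$ for $G$ with the pairs in $B$ resampled, and $G-B$ for $G$ with them deleted. A \emph{$\theta$-random} set contains each pair independently with probability $\theta$, independently of $G$.

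Let $h$ be a vector-valued function of $G$ with $p$-biased Fourier coefficients $\hat h(F)$; see~\cite[Chapter~8]{OD14}. Its total influence is
\[
\Inf(h)=\sum_F|F|\,\|\hat h(F)\|^2=\frac12\sum_e\E\|h(G)-h(G^{\{e\}})\|^2.
\]
If $h$ has degree $D$, then $\Inf(h)\le D\,\E\|h\|^2$. Composing $h$ with a $\lambda$-Lipschitz map multiplies the influence by at most $\lambda^2$. If a random set $B$ is independent of $G$ and contains each pair with probability at most $\theta$, then
\begin{equation}\label{eq:noise}
\begin{split}
\tfrac12\E\|h(G)-h(G^B)\|^2&=\E\bigl\|h-\E[h\mid B,G-B]\bigr\|^2\\
&=\sum_F\|\hat h(F)\|^2\,\Prb[F\cap B\ne\varnothing]\le\theta\Inf(h).
\end{split}
\end{equation}

\begin{definition}
A \emph{$(\gamma,D)$-score} is a function $g$ from graphs to $[0,\infty)^n$ with $\E\|g\|^2\le\gamma L$ and $\Inf(g)\le\gamma DL$. We write $\{g\ge1\}$ for $\{v:g_v(G)\ge1\}$.
\end{definition}

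\begin{lemma}\label{lem:seed}
Let $f$ be a $(k,\delta,\gamma,s)$-finder of degree $D$ with $k\le L$. For some value of the seed, $\E_G\|f\|^2\le2\gamma L/\delta$ and a witness exists with probability at least $\delta/2$. For this seed, $g_v=(\sum_{e\ni v}f_e^2)^{1/2}$ is a $(4\gamma/\delta,D)$-score, and $g_v\ge1$ at every endpoint of a witness.
\end{lemma}

\begin{proof}
By Markov's inequality, the seeds violating the norm bound have probability at most $\delta/2$. Hence one of the other seeds succeeds with probability at least $\delta/2$. The remaining claims hold because the Euclidean norm is $1$-Lipschitz and each pair has two endpoints.
\end{proof}

\begin{lemma}\label{lem:pool}
Let $g$ be a $(\gamma,D)$-score, let $A$ be $\theta$-random, and let $\delta\in(0,1]$. There is a vertex set $W$, determined by $(A,G-A)$, such that $|W|\le16\gamma L/\delta$ always and
\[
\Prb\bigl[\,|\{g\ge1\}\setminus W|\le16\theta\gamma DL/\delta\,\bigr]\ge1-\delta/2.
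\]
\end{lemma}

\begin{proof}
Let $\bar g=\E[g\mid A,G-A]$ and $W=\{v:\bar g_v\ge1/2\}$. Then $\E|W|\le4\gamma L$. By~\eqref{eq:noise},
\[
\E|\{g\ge1\}\setminus W|\le4\E\|g-\bar g\|^2\le4\theta\gamma DL.
\]
Apply Markov's inequality to both quantities, and replace $W$ by $\varnothing$ when it is too large.
\end{proof}

\subsection{A first-moment bound}

Call a vertex set \emph{thin} in a graph if it induces maximum degree at most one. Independent sets and endpoint sets of induced matchings are thin, as are their subsets. A pair is \emph{covered} by a family of sets if it lies inside some member.

\begin{lemma}\label{lem:cover}
Fix $\tau\in(0,1)$ and put $C_*=3e/(\tau\kappa)$. Let $H_1,\dots,H_T$ be random graphs on $[n]$ such that the vectors $(\mathbf 1_{e\in H_t})_{t\le T}$ are independent over the pairs $e$. Suppose $\Prb[e\in H_t]\ge p'$ for all $e$ and $t$, where $p'\le p$, and set $\rho_*=-(1-\tau)\log(1-p')$.

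With probability at least $1-e^{-L\Lambda}$, the following holds. Let $|W|\ge L$, and let $I_1,\dots,I_N$ be nonempty subsets of $W$, each thin in some $H_t$. Then the set $\Gamma$ of pairs that they cover satisfies
\begin{equation}\label{eq:cover}
\rho_*|\Gamma|\le(|W|+L)\Lambda+\sum_{i=1}^N\Bigl(\log T+|I_i|\log\frac{C_*|W|}{|I_i|}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $W$, the sets $I_i$ and indices $t_i$. Assign each pair of $\Gamma$ to the first $I_i$ containing it, and consider its indicator in $H_{t_i}$. These indicators are independent. If each $I_i$ is thin in $H_{t_i}$, their sum $X$ is at most $\sum_i|I_i|$.

Put $z=\tau\kappa$. Then $1-p'+zp'\le(1-p')(1+\tau p')\le(1-p')^{1-\tau}$. Applying Markov's inequality to $z^X$ bounds the probability of thinness by $z^{-\sum_i|I_i|}e^{-\rho_*|\Gamma|}$. If~\eqref{eq:cover} fails, this is at most
\[
e^{-(|W|+L)\Lambda}\prod_{i=1}^N\frac1T\Bigl(\frac{|I_i|}{3e|W|}\Bigr)^{|I_i|}.
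\]
Summing one factor over $(I_i,t_i)$ gives at most $\sum_{j\ge1}3^{-j}=1/2$. The sum over $N\ge1$ therefore contributes at most $1$. Finally, $\sum_{w\ge L}\binom nwe^{-w\Lambda}\le1$.
\end{proof}

We record two observations. First, $|I_i|\log(C_*|W|/|I_i|)\le C_*|W|$. Second, suppose $\rho_*\ge15\rho/16$, $T\le L\Lambda$ and $d$ is large. Then~\eqref{eq:cover} implies that
\begin{equation}\label{eq:3L}
\text{every set that is thin in some $H_t$ has at most $3L$ vertices.}
\end{equation}
Otherwise take $W=I_1$ of size $w=\lfloor3L\rfloor+1$. The left side of~\eqref{eq:cover} is then at least $1.4w\Lambda$, and the right side is at most $1.35w\Lambda$.

\section{Low-degree achievability: proof of Theorem~\ref{thm:upper}}\label{sec:upper}

\begin{lemma}\label{lem:truncate}
Fix $\alpha'>\alpha$. Let $M(G)$ be an induced matching of $G$, possibly depending on a seed, with indicator vector $x$. Suppose that $|M|\ge\alpha'L$ whp, that $\E|M|\le2L$, and that $\E\Inf(x)\le D_0L$ with $D_0\ge1$. Then there is an $(\alpha L,\delta,5/\alpha,\eta L)$-finder of degree at most $CD_0$.
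\end{lemma}

\begin{proof}
Let $y$ be the part of $x$ of degree at most $D$, and put $f=3y/2$. Then $\E\|f\|^2\le9L/2$. Call $e$ bad if $|x_e-y_e|>1/3$. The expected number of bad pairs is at most $9\E\|x-y\|^2\le9D_0L/D$.

Take $D$ to be a large multiple of $D_0$. With probability at least $(1+\delta)/2$, at most $\min\{\eta,\alpha'-\alpha\}L$ pairs are bad. If also $|M|\ge\alpha'L$, then deleting the bad pairs from $M$ leaves a witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Let $k=\lceil(1+\alpha)L/2\rceil\le L$. Let $M(G)$ be the lexicographically first induced matching with $k$ edges, or $\varnothing$ if there is none. One exists whp, by~\cite[Theorem~1.1]{CDKS21} for $p\le0.99$ and by~\cite{Cla01} for constant $p$.

If $M(G)\ne M(G^{\{e\}})$, then one of these two sets is not an induced matching of the other graph. Only the $k$ edges and the at most $2k^2$ non-edges inside $V(M(G))$ can destroy $M(G)$. By symmetry,
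\[
\sum_e\Prb[M(G)\ne M(G^{\{e\}})]\le2(k+2k^2p).
\]
Hence $\Inf(x)\le2k(k+2k^2p)\le6L\cdot L\Lambda$, and Lemma~\ref{lem:truncate} applies.
\end{proof}

For part (b) we use two known results.
\begin{itemize}
\item For fixed $\eps>0$ and $C/n\le p\le1-\kappa$, whp every maximal induced matching of $G(n,p)$ has at least $(1/2-\eps)L$ edges~\cite[Proposition~3.1]{DKMMW26}.
\item Run the greedy independent set algorithm, with one uniformly random vertex order, on two graphs that differ by the insertion of one vertex. The expected size of the symmetric difference of the outputs is at most $1$~\cite[Theorem~1]{CHK16}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Let $G'$ be the graph induced on the first $n'=\lceil d^\zeta/p\rceil$ vertices, and put $d'=n'p\in[d^\zeta,2d^\zeta]$. The conflict graph of $G'$ has vertex set $E(G')$ and joins conflicting edges. Let $M$ be its greedy independent set, using a uniformly random order of all pairs as the seed.

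Then $M$ is a maximal induced matching of $G'$. So whp $|M|\ge(1/2-\eps)\zeta L$, and $(1/2-\eps)\zeta>\alpha$ for small $\eps$. By~\eqref{eq:3L}, applied to $G$, we have $\E|M|\le2L$.

Consider adding an edge $uv$ to $G'$. The old and new conflict graphs agree once all edges at $u$ are removed from both. They are therefore related by at most $2\deg(u)+1$ vertex insertions and deletions, where $\deg(u)$ does not count $uv$. It follows that
\[
\E\Inf(x)\le\binom{n'}2p\,(2d'+1)\le\frac{2d'^3}p\le Cd^{3\zeta}L.
\]
Lemma~\ref{lem:truncate} completes the proof.
\end{proof}

\section{Hardness above one half: proof of Theorem~\ref{thm:above}}\label{sec:above}

Suppose that each graph $G$ is assigned a thin set $S(G)$, possibly empty. A \emph{$\theta$-step} consists of a $\theta$-random set $A$ and the graphs $G$ and $G'=G^A$. We write $S=S(G)$, $S'=S(G')$ and $H=G-A=G'-A$. Two vertices, possibly equal, are \emph{joined} by a family of sets if some member contains both.

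\begin{definition}
The step is \emph{$N$-linked} if $|S|,|S'|\ge(1+2\eps)L$ and there is a family of at most $N$ sets, each thin in $H$, with the following property. In each of $S$ and $S'$, all but at most $\eps L/2$ vertices are joined to all but at most $\eps L/4$ vertices of the other set.
\end{definition}

In this section $\theta\le\kappa\eps/16$. We apply Lemma~\ref{lem:cover} with $\tau=\eps/16$ and $p'=(1-\theta)p$. Since $-\log(1-p')\ge(1-\theta/\kappa)\rho$, we have $\rho_*\ge(1-\eps/8)\rho$.

\subsection{Chains of linked steps}

\begin{proposition}\label{prop:chain}
Fix $N$, and let $d$ be large in terms of $\eps$, $\kappa$ and $N$. If a $\theta$-step is $N$-linked with probability $\beta>0$, then $\theta^{-1}\log(e/\beta)\ge cL\Lambda$, where $c=c(\eps,\kappa)>0$.
\end{proposition}

\begin{proof}
Put $J=\lceil27/\eps^2\rceil$, $T_0=2\lceil1/\theta\rceil$ and $T=JT_0$. We may assume $T\le L\Lambda$, since otherwise the claim holds. Perform $T$ successive $\theta$-steps. This gives graphs $G_0,\dots,G_T$, resampled sets $A_t$, thin sets $S_t=S(G_t)$, and graphs $H_t=G_t-A_t$.

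The operator $\mathcal Kh(G)=\E[h(G')\mathbf 1_{\rm linked}\mid G]$ is self-adjoint on $L^2(G(n,p))$. Since $T$ is even, the spectral theorem and Jensen's inequality give
\begin{equation}\label{eq:alllinked}
\Prb[\text{all steps are linked}]=\langle1,\mathcal K^T1\rangle\ge\langle1,\mathcal K1\rangle^T=\beta^T.
\end{equation}

We define sets $W_t$, each determined by the first $t$ steps. Let $W_0=S_0$. Call $t$ a \emph{growth step} if it is linked and $|S_t\setminus W_{t-1}|>3\eps L/4$. At such a step, choose a linking family by a fixed rule. Add to $W_{t-1}$ every vertex of $S_t$ that is joined to all but at most $\eps L/4$ vertices of $S_{t-1}$. At all other steps let $W_t=W_{t-1}$.

Assume that all steps are linked and that the conclusion of Lemma~\ref{lem:cover} holds for $H_1,\dots,H_T$. Then $|S_t|\le3L$ and $|S_t\setminus W_t|\le3\eps L/4$ for all $t$. A growth step adds between $\eps L/4$ and $3L$ vertices. Each added vertex is joined to at least
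\[
(1+2\eps)L-3\eps L/4-\eps L/4=(1+\eps)L
\]
vertices of $W_{t-1}$.

We claim that there are fewer than $J$ growth steps. Otherwise let $W$ be the set after the $J$-th one, and put $x=|W\setminus W_0|$. Then $x\ge J\eps L/4$ and $|W|\le3(J+1)L$. Intersect the members of the $J$ linking families with $W$. The resulting sets cover at least $(1+\eps)Lx$ pairs. So~\eqref{eq:cover} gives, for large $d$,
\[
(1+3\eps/4)x\Lambda\le(x+4L)\Lambda+JN(\log T+C_*|W|)\le(x+5L)\Lambda.
\]
Thus $x\le20L/(3\eps)$ and $J\le80/(3\eps^2)$, a contradiction.

Hence one of the $J$ blocks of $T_0$ steps contains no growth step. So for some $i<J$, the set $W_{iT_0}$ has at most $3JL$ vertices and contains at least $L$ vertices of $S_{(i+1)T_0}$. It then contains an independent set of $G_{(i+1)T_0}$ of size at least $L/2$.

Given the first $iT_0$ steps, the pairs of $G_{(i+1)T_0}$ are independent, and each is present with probability at least $p/2$. For a given $i$, the event just described therefore has probability at most $2^{3JL}e^{-pL^2/20}\le e^{-\kappa L\Lambda/30}$. Together with~\eqref{eq:alllinked}, this gives $\beta^T\le(J+1)e^{-\kappa L\Lambda/30}$. The claim follows because $T\le4J/\theta$.
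\end{proof}

\subsection{Finders with few errors}

\begin{proof}[Proof of Theorem~\ref{thm:above}(a)]
Fix the seed by Lemma~\ref{lem:seed}. Let $M(G)$ be a witness when one exists and $\varnothing$ otherwise, and put $S(G)=V(M(G))$. Given $(A,H)$, the graphs $G$ and $G'$ are independent and identically distributed. So both have witnesses with probability at least $\delta^2/4$.

On this event, consider $e\in M(G')\setminus M(G)$. Then $f_e(G)\le1/2$, or $e$ is one of the $\eps L/8$ exceptional edges of $G$, or $e\notin E(G)$ and hence $e\in A$. Consequently
\[
|M(G')\setminus M(G)|\le\eps L/8+Y,\qquad\text{where}\quad Y=4\|f(G)-f(G')\|^2+\sum_{e\in A}f_e(G')^2.
\]
The set $A$ is independent of $G'$, so~\eqref{eq:noise} gives $\E Y\le(8D+1)\theta\cdot2\gamma L/\delta$. Take $\theta=\kappa\eps\delta^3/(2304\gamma D)$. Then $\Prb[Y>\eps L/8]\le\delta^2/16$.

The same bound holds with $G$ and $G'$ exchanged. So with probability at least $\delta^2/8$, witnesses exist and $|S\setminus S'|,|S'\setminus S|\le\eps L/2$. The family $\{S,S'\}$ then shows that the step is $2$-linked. Apply Proposition~\ref{prop:chain} and use $\log(8e/\delta^2)\le4/\delta$.
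\end{proof}

\subsection{Arbitrary post-processing}

\begin{proof}[Proof of Theorem~\ref{thm:above}(b)]
Apply Lemma~\ref{lem:seed} and rename the constants. We obtain a $(\gamma,D)$-score $g$ such that, with probability at least $\delta$, the set $\{g\ge1\}$ contains a thin set of size $\lceil(1+2\eps)L\rceil\le3L$. Let $S(G)$ be such a set, or $\varnothing$ if there is none. Put
\[
\xi=\eps^2/100,\qquad K=16\gamma/\delta,\qquad\theta=\kappa\xi/(KD).
\]
Take $W$ from Lemma~\ref{lem:pool}, enlarged if necessary so that $L\le|W|\le KL$. Call $G$ \emph{good} if $S\ne\varnothing$, $|S\setminus W|\le\xi L$, and $H$ satisfies the conclusion of Lemma~\ref{lem:cover}. This has probability at least $\delta/4$.

Condition on $(A,H)$, where $H$ satisfies that conclusion. Choose subsets $I_1,\dots,I_N$ of $W$, thin in $H$, so that each covers more than $\xi L^2$ new pairs, and continue for as long as possible. By~\eqref{eq:cover},
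\[
N\xi L\Lambda/2\le(K+1)L\Lambda+NC_*KL.
\]
For large $d$ this gives $N\le N_0:=\lceil4(K+1)/\xi\rceil$. By maximality, every subset of $W$ that is thin in $H$ contains at most $\xi L^2$ uncovered pairs.

The \emph{type} of $v\in W$ is $\{i:v\in I_i\}$. Two vertices of $W$ are joined exactly when their types intersect. The \emph{profile} of $S$ lists the number of vertices of $S\cap W$ of each type, rounded down to a multiple of $\xi L/2^{N_0}$. The number of profiles is at most a constant $N_1$. By Cauchy--Schwarz, with probability at least $\beta=(\delta/4)^2/N_1$, both $G$ and $G'$ are good and $S$ and $S'$ have the same profile.

On this event we count the ordered pairs in $S\times S'$ that are not joined. There are at most $2\xi L^2+3L$ unjoined ordered pairs in $(S\cap W)\times(S\cap W)$. The type counts of $S\cap W$ and $S'\cap W$ differ by at most $\xi L$ in total. Replacing the second factor by $S'\cap W$ therefore adds at most $3\xi L^2$. Pairs with a vertex outside $W$ add at most $6\xi L^2$.

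The total is at most $12\xi L^2<(\eps L/2)(\eps L/4)$, so the step is $N_0$-linked. Since $\beta$ is a constant, Proposition~\ref{prop:chain} gives $D\ge cL\Lambda$.
\end{proof}

\section{Hardness below one half: proof of Theorem~\ref{thm:below}}\label{sec:below}

Fix $\alpha\in(0,1]$, $\gamma\ge1$ and $\delta\in(0,1]$, and let $g$ be a $(\gamma,D)$-score. Let $S(G)$ be an independent subset of $\{g\ge1\}$ of size $\lceil\alpha L\rceil$, or $\varnothing$ if there is none.

\begin{proposition}\label{prop:square}
If $d\ge C$ and $D\le c\Lambda^2$, then $\Prb[S(G)\ne\varnothing]<\delta$.
\end{proposition}

\begin{proposition}\label{prop:poly}
If $d\ge C$ and $D\le\Delta^{c/\log\log\Delta}$, then $\Prb[S(G)\ne\varnothing]<\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:below} and Corollary~\ref{cor:aim}]
Choosing one endpoint of each edge of an induced matching gives an independent set. The theorem thus follows from Lemma~\ref{lem:seed} and the two propositions.

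For the corollary we may assume $\alpha\le1$. Fix the seed as in Lemma~\ref{lem:seed} and apply Proposition~\ref{prop:square} to $g_v=|f_v|$, for each fixed $\delta$. Cliques are handled by complementing the graph.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:square}: heavy and light vertices}

We use the Kleitman--Winston lemma in the following form~\cite[Lemma~1]{Sam15}. Consider a graph on $m$ vertices in which every set of at least $R$ vertices has edge density at least $\beta$. If $R\ge e^{-\beta j}m$ and $i\ge j$, then the graph has at most $\binom mj\binom R{i-j}$ independent sets of size $i$.

Put $C_0=41/\kappa$ and $q=\alpha/(16e^2C_0)$. We choose a large constant $\mu$, then a large constant $\omega$, then a small $c$, and finally a large $C$. Set
\[
r=\lceil\mu/\rho\rceil,\qquad\sigma=\frac{16r}{\alpha L},\qquad\theta=\frac\omega\Lambda.
\]
Then $r\ge\kappa\mu$ and $\sigma\Lambda\le32\mu/\alpha$. With this order of choices, $\sigma,\theta\le1$. Moreover, each of
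\begin{equation}\label{eq:small}
\sigma/\theta,\qquad\sigma\theta D,\qquad\sigma^2D
\end{equation}
is as small as we wish in terms of $\alpha,\gamma,\delta,\kappa$.

For each vertex $u$, let $B_u$ contain each pair at $u$ independently with probability $\theta$, and draw fresh indicators for the pairs in $B_u$. Do this independently for different $u$. Let $G^u$ be $G$ with these fresh indicators substituted on $B_u$.

Let $\varphi(x)=\min\{1,(4x-1)_+\}$, and define
\[
\Pi=\{u:g_u(G^u)\ge1/2\},\qquad w_u=\E[\varphi(g_u(G^u))\mid G].
\]
Given $G$, the events $u\in\Pi$ are independent and have probabilities at most $w_u$. Since $\varphi(x)\le16x^2$, we have $\sum_u\E w_u\le16\gamma L$. Call $u$ \emph{heavy} if $w_u>q$, and \emph{light} otherwise. Finally, let $Z$ contain each vertex independently with probability $\sigma$.

\paragraph{Step 1: $\Pi\cap Z$ inherits an independent set.}
Form $\tilde G$ from $G$ as follows. For each $u\in Z$, substitute the fresh indicators of $u$ on those pairs of $B_u$ whose other endpoint is outside $Z$. Given $Z$, the graph $\tilde G$ has law $G(n,p)$, so it is independent of $Z$. It agrees with $G$ inside $Z$. By the Chernoff bound, the probability that $S(\tilde G)\ne\varnothing$ and $|S(\tilde G)\cap Z|<8r$ is at most $e^{-2r}\le\delta/10$.

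Condition on $u\in Z$. Then $G^u$ is obtained from $\tilde G$ by resampling two kinds of pairs:
\begin{itemize}
\item the pairs of $B_u$ that lie inside $Z$;
\item the pairs of $B_v$ that leave $Z$, for $v\in Z\setminus\{u\}$.
\end{itemize}
This set is independent of $\tilde G$ and contains each pair with probability at most $2\sigma\theta$. By~\eqref{eq:noise},
\[
\E|(S(\tilde G)\cap Z)\setminus\Pi|\le4\,\E\sum_{u\in Z}\bigl(g_u(\tilde G)-g_u(G^u)\bigr)^2\le16\sigma^2\theta\gamma DL=\frac{256\gamma r}\alpha\,\sigma\theta D.
\]
By~\eqref{eq:small}, this count exceeds $4r$ with probability at most $\delta/10$. Hence
\begin{equation}\label{eq:step1}
\Prb[\Pi\cap Z\text{ contains an independent set of $G$ of size }4r]\ge\Prb[S(G)\ne\varnothing]-2\delta/10.
\end{equation}

\paragraph{Step 2: heavy vertices.}
Let $\bar w_u$ be the conditional expectation of $w_u$ given $Z$ and all pairs not inside $Z$. Put $h_u=\varphi\circ g_u$, so that $\E h_u^2\le16\E g_u^2$ and $\Inf(h_u)\le16\Inf(g_u)$.

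If a set $F$ of pairs has $t$ members containing $u$, then $\hat w_u(F)=(1-\theta)^t\hat h_u(F)$. Given $u\in Z$, such an $F$ has a member inside $Z$ with probability at most $\sigma t+\sigma^2|F|$. Using the Fourier identity in~\eqref{eq:noise} and $t(1-\theta)^{2t}\le1/\theta$, we obtain
\[
\E\sum_{u\in Z}(w_u-\bar w_u)^2\le16\gamma\sigma L\Bigl(\frac\sigma\theta+\sigma^2D\Bigr)=\frac{256\gamma r}\alpha\Bigl(\frac\sigma\theta+\sigma^2D\Bigr).
\]
Let $Y=\{u\in Z:\bar w_u>q/2\}$. By~\eqref{eq:small}, except with probability $\delta/10$, at most $r$ heavy vertices of $Z$ lie outside $Y$.

We have $\E|Y|\le512\gamma r/(q\alpha)$. So $|Y|\le C_1r$ except with probability $\delta/10$, where $C_1$ does not depend on $\mu$. Given $Z$, the set $Y$ is independent of the pairs inside $Z$. The probability that $|Y|\le C_1r$ and $Y$ contains an independent set of size $r$ is therefore at most
\[
(eC_1)^re^{-\rho r(r-1)/2}\le(eC_1e^{-\mu/4})^r\le\delta/10.
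\]
Thus, except with probability $3\delta/10$, every independent subset of $Z$ has at most $2r$ heavy vertices.

\paragraph{Step 3: light vertices.}
Given $G$, let $U$ contain each light vertex $u$ independently with probability $w_u/q$. Let $U'$ contain each vertex of $U$ independently with probability $q\sigma$. Given $G$, the light part of $\Pi\cap Z$ is stochastically dominated by $U'$. Except with probability $\delta/10$, we have $|U|\le C_2L$, where $C_2=160\gamma/(q\delta)$.

A fixed set of $m\ge40L/\kappa$ vertices has edge density below $p/2$ with probability at most $e^{-pm^2/20}\le d^{-2m}$. By a union bound, no such set exists, except with probability $\delta/10$.

On these two events, apply the Kleitman--Winston lemma to $G[U]$ with $\beta=p/2$, $R=\lfloor C_0L\rfloor$ and $j=\lceil2p^{-1}\log C_2\rceil$. Note that $j/r=O(1/\mu)$, so we may assume $j\le r$. Since $\sigma L=16r/\alpha$, the expected number of independent sets of size $2r$ in $U'$ is at most
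\[
\Bigl(\frac{eC_2q\sigma L}j\Bigr)^j\Bigl(\frac{eC_0q\sigma L}{2r-j}\Bigr)^{2r-j}\le\Bigl(\frac{C_2r}j\Bigr)^je^{-r}\le e^{-r/2}\le\frac\delta{10}
\]
for large $\mu$. Thus, except with probability $3\delta/10$, the light part of $\Pi\cap Z$ contains no independent set of size $2r$.

\medskip
Steps 2 and 3 bound the left side of~\eqref{eq:step1} by $6\delta/10$. Hence $\Prb[S(G)\ne\varnothing]\le8\delta/10$.\qed

\subsection{Proof of Proposition~\ref{prop:poly}: doubling the hidden set}

Put $p_0=\alpha\kappa/84$. If $p>p_0$, then $\Delta\le\Lambda^2/p_0$, and Proposition~\ref{prop:square} implies the claim. So assume $p\le p_0$, which gives $\rho\le\alpha/84$. For a small constant $c_1>0$, set
\[
R=\Bigl\lfloor\frac{c_1\log\Delta}{\log\log\Delta}\Bigr\rfloor,\qquad K=\lceil20R/\alpha\rceil,\qquad\ell=\lceil L/K\rceil.
\]
By taking $d$ and $n$ large, we may assume that $\Delta$, and hence $K$, exceeds any given constant. For small $c_1$ we have
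\begin{equation}\label{eq:RK}
K\log K\le\kappa\Lambda/2800,\qquad K^{8R}\le\sqrt{L\Lambda},\qquad 2\le\ell\le2L/K.
\end{equation}

Let $C_3=8/\kappa$. Call a graph $H$ \emph{tame} if the following holds whenever $L\le|W|\le K^5L$. For all independent sets $I_1,I_2,\ldots\subseteq W$, each of size at least $\ell$, the set $\Gamma$ of covered pairs satisfies
\begin{equation}\label{eq:tame}
|\Gamma|\le C_3L|W|+\frac\ell{100}\sum_i|I_i|.
\end{equation}
If $A$ is $\theta$-random with $\theta\le1/2$, then $G-A$ is tame with probability at least $1-e^{-L\Lambda}$. To see this, apply Lemma~\ref{lem:cover} with $T=1$, $\tau=1/2$ and $p'=p/2$. Then use $\rho_*\ge\kappa\rho/4$, the bound $\log(C_*|W|/|I_i|)\le7\log K$, and~\eqref{eq:RK}.

The first lemma shrinks a pool at little cost.

\begin{lemma}\label{lem:containers}
Let $H$ be tame and let $|W|\le K^5L$. There is a family of at most $(2K^5L)^3$ sets, each of size at most $KL$, with the following property. Every independent set $S\subseteq W$ has at most $3\ell$ vertices outside some member of the family.
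\end{lemma}

\begin{proof}
Suppose $|W|\le xL$ with $1\le x\le K^5$. We construct at most $2K^5L$ sets of size at most $5C_3\sqrt x\,L$, such that every independent subset of $W$ has at most $\ell$ vertices outside one of them. Three rounds of this construction prove the lemma, because $(5C_3)^2K^{5/8}\le K$.

We may assume $|W|\ge L$, since otherwise $W$ itself will do. Choose nonempty independent sets $I_1,I_2,\ldots\subseteq W$ so that each $I_i$ covers at least $\ell|I_i|/2$ new pairs, and continue for as long as possible. Then $|I_i|>\ell$ and $\ell\sum_i|I_i|\le2|\Gamma|$. So~\eqref{eq:tame} gives $|\Gamma|\le2C_3xL^2$.

View $\Gamma$ as a graph, and let $W_1$ be the set of its vertices of degree greater than $\sqrt x\,L$. Then $|W_1|\le4C_3\sqrt x\,L$. Our sets are $W_1$ and the sets $W_1\cup N_\Gamma(u)$ for $u\in W\setminus W_1$.

Let $S\subseteq W$ be independent, and suppose $S_0=S\setminus W_1$ is nonempty. By maximality, $S_0$ contains fewer than $\ell|S_0|/2$ uncovered pairs. Some $u\in S_0$ lies in fewer than $\ell$ of them. Then $S$ has at most $\ell$ vertices outside $W_1\cup N_\Gamma(u)$.
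\end{proof}

The second lemma merges two pools that depend on independent data. Put $N=\lceil10C_3K^3\rceil$.

\begin{lemma}\label{lem:merge}
Let $H$ be tame, and let $x$ and $y$ be independent random variables. Let $P(x)$ and $Q(y)$ be vertex sets of size at most $KL$, and let $S(x,y)$ be an independent set of $H$. Suppose that, with probability $\beta$, both $|S\cap P|\ge a$ and $|S\cap Q|\ge a$. Then some fixed set $W$ with $|W|\le KL$ satisfies
\[
\Prb[\,|S\cap W|\ge a-4\ell\,]\ge\frac{\beta^{N^2}}{N^2(2K^5L)^3}.
\]
\end{lemma}

\begin{proof}
Take independent copies $x_1,\dots,x_N$ of $x$ and $y_1,\dots,y_N$ of $y$. Write $P_i=P(x_i)$, $Q_j=Q(y_j)$ and $S_{ij}=S(x_i,y_j)$. By two applications of Jensen's inequality, with probability at least $\beta^{N^2}$ we have $|S_{ij}\cap P_i|\ge a$ and $|S_{ij}\cap Q_j|\ge a$ for all $i,j$. Define
\[
W_{ij}=\bigcup_{i'\ne i}P_{i'}\cup\bigcup_{j'\ne j}Q_{j'}.
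\]
We claim that on this event $|S_{ij}\cap W_{ij}|\ge a-\ell$ for some $i,j$.

Suppose not. Then for all $i,j$ we can choose sets
\[
U_{ij}\subseteq(S_{ij}\cap P_i)\setminus W_{ij},\qquad V_{ij}\subseteq(S_{ij}\cap Q_j)\setminus W_{ij},
\]
each of size $\ell$. The independent set $U_{ij}\cup V_{ij}$ covers at least $\ell(\ell-1)/2\ge\ell^2/4$ pairs $\{u,v\}$ with $u\in U_{ij}$ and $v\in V_{ij}$. Such a pair meets $P_i$ and $Q_j$, and it meets no other $P_{i'}$ or $Q_{j'}$. Hence different $(i,j)$ give different pairs.

The union of all the $P_i$ and $Q_j$ has at most $2NKL\le K^5L$ vertices. Enlarge it to size at least $L$ if necessary, and apply~\eqref{eq:tame}. Using $L\le K\ell$, we get
\[
N^2\ell^2/4\le2C_3NK^3\ell^2+N^2\ell^2/50.
\]
This contradicts the choice of $N$ and proves the claim.

By symmetry, $|S_{11}\cap W_{11}|\ge a-\ell$ with probability at least $\beta^{N^2}/N^2$. The set $W_{11}$ is independent of $(x_1,y_1)$, so we may fix a value $W'$ of it for which this bound persists. Apply Lemma~\ref{lem:containers} to $W'$, and let $W$ be the best member of the resulting family.
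\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Take $c=c_1/2$, and suppose that $\Prb[S(G)\ne\varnothing]\ge\delta$. For $0\le j\le R$, define $\theta_j$ by $1-\theta_j=2^{-2^{j-R}}$. Then $\theta_0\le2^{-R}$ and $\theta_R=1/2$. The union of two independent $\theta_j$-random sets is $\theta_{j+1}$-random.

Put $a_j=0.9\alpha L-4\ell j$, so that $a_R\ge\alpha L/2$. With $A$ a $\theta_j$-random set, define
\[
\pi_j=\E\max_{|W|\le KL}\Prb\bigl[\,|S(G)\cap W|\ge a_j\bigm|A,G-A\bigr].
\]
Our choice of $c$ gives $D/2^R\to0$ as $\Delta\to\infty$. So Lemma~\ref{lem:pool} yields $\pi_0\ge\delta/2$.

\emph{The doubling step.} Let $A'$ and $A''$ be independent $\theta_j$-random sets, where $j<R$. Let $P$ and $Q$ be the corresponding maximizing sets in the definition of $\pi_j$. The events $|S(G)\cap P|\ge a_j$ and $|S(G)\cap Q|\ge a_j$ are independent given $G$, with equal conditional probabilities. Hence both hold with probability at least $\pi_j^2$.

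Put $A=A'\cup A''$, and condition on $A'$, $A''$ and $H=G-A$. Let $x$ be the restriction of $G$ to $A''$, and let $y$ be its restriction to $A'\setminus A''$. Then $x$ and $y$ are independent, $P$ is a function of $x$, and $Q$ is a function of $y$. Also $S(G)$ is independent in $H$. The conditional law of $G$ depends only on $(A,H)$.

Apply Lemma~\ref{lem:merge} whenever $H$ is tame, and average using Jensen's inequality. This gives
\[
\pi_{j+1}\ge\frac{(\pi_j^2-e^{-L\Lambda})_+^{N^2}}{N^2(2K^5L)^3}.
\]
Let $b_j=\log(L/\pi_j)$. Since $N^2\le K^7$, we have $b_{j+1}\le K^8b_j$ as long as $b_j\le L\Lambda/4$. Also $b_0\le2\log L$. By~\eqref{eq:RK} and induction, $b_j\le2K^{8j}\log L$ for all $j\le R$. In particular,
\begin{equation}\label{eq:piR}
\log(1/\pi_R)\le2\sqrt{L\Lambda}\,\log L=o(L\Lambda).
\end{equation}

\emph{The last scale.} Now let $A$ be $1/2$-random, and put $a=\lceil\alpha L/2\rceil$. Since $\rho\le\alpha/84$, we have $a\ge42\Lambda$. Also $\binom na\le d^a$ by~\eqref{eq:basic}. By Hoeffding's inequality, the probability that some set of $a$ vertices contains fewer than $a^2/8$ pairs of $A$ is at most $d^ae^{-a^2/21}\le e^{-a\Lambda}$.

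Suppose no such set exists, and condition on $(A,G-A)$. A given set of at most $KL$ vertices contains an independent set of $G$ of size $a$ with conditional probability at most
\[
(2eK/\alpha)^ae^{-\rho a^2/8}\le e^{-\alpha^2L\Lambda/64}.
\]
Here we used $K\le\Lambda$ and $\rho a\ge\alpha\Lambda/2$. Therefore $\pi_R\le2e^{-\alpha^2L\Lambda/64}$, which contradicts~\eqref{eq:piR}.
\end{proof}

\end{document}
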